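# Stable dissipative discrete breathers in rf SQUID metamaterials at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that weakly damped rf SQUID arrays in a uniform alternating flux support asymptotically stable dissipative discrete breathers (DDBs), with no assumption of weak coupling. The result holds in every dimension, for every value of the SQUID parameter, and for all negative mutual inductances that keep the inductive energy positive. The drive can be arbitrarily weak. It is purely sinusoidal except possibly at exceptional couplings, where an arbitrarily small admixture of higher harmonics suffices. The DDBs are exponentially localized, their contrast with the background can be made arbitrarily large, and any prescribed number of them coexist at sufficiently low damping. They also attract small perturbations that extend over the whole array.

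## I. Introduction.

A discrete breather is a time-periodic motion of a nonlinear lattice which differs appreciably from its surroundings only in a bounded region [1]. The standard existence proof starts from uncoupled oscillators and continues the solution to small coupling [2]. It extends to dissipative networks, where it also gives stability [3], and it underlies the numerical construction of dissipative discrete breathers (DDBs) [4].

Lazarides, Tsironis and Eleftheriou [5] applied that construction to arrays of rf superconducting quantum interference devices (SQUIDs). They found linearly stable DDBs numerically in one and two dimensions. Their examples have couplings up to $|\lambda|=0.1$ at SQUID parameter $\beta_L\simeq 8$, so that $|\lambda|/\beta_L\simeq0.013$. Later numerical studies treated other geometries, multistability and the lossless limit [6,7]. Away from weak coupling there are variational existence proofs for Hamiltonian breathers [8], damping conditions that exclude breathers [9], and stability results for strongly damped Schrödinger lattices with a single attracting state [10]. We know of no earlier proof that a uniformly driven SQUID array has stable DDBs outside the weak coupling regime.

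Here we remove the restriction on the coupling. The ratio $|\lambda|/\beta_L$ may be arbitrarily large, and the SQUIDs need not be hysteretic. The breathers are islands of large oscillation, held in place by pinned fronts. For static lattice equations this mechanism is familiar [11], and it has been established on the square lattice at weak coupling [12]. Our treatment of fronts adapts Aubry–Mather theory and its extensions [13]. There, pinning is a gap hypothesis, which can be secured by perturbing the nonlinearity (see also [14]). In a SQUID the nonlinearity is fixed, so pinning has to be proved. Moreover, a minimum of the action of a periodic orbit need not be dynamically stable, so stability needs a separate argument.

Section II contains the model and the theorem. In section III we find two oscillations of a single SQUID with equal action, and in section IV we prove that the fronts between them are pinned. In section V we construct the DDBs and prove their stability. Section VI gives their magnetic response, and section VII the conclusions.

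## II. rf SQUID array model.

On the lattice $\mathbb Z^d$, the normalized fluxes of the model of Ref. [5] obey

$$
\ddot f_n+\gamma\dot f_n+f_n+\beta\sin(2\pi f_n)-\sum_{j=1}^d\lambda_j(f_{n+e_j}+f_{n-e_j})=(1+\kappa)f_{ext}(\tau). \tag{1}
$$

Here $\lambda_j<0$, as for coplanar rings, $\kappa=2\sum_j|\lambda_j|$, and $\beta_L=2\pi\beta$. The matrix of the inductive energy has spectrum $[1-\kappa,1+\kappa]$, so it is positive definite exactly when $\kappa<1$. We write

$$
f_{ext}=f_{DC}-\frac{H(\Omega\tau)}{2\pi},\qquad T=\frac{2\pi}{\Omega},
$$

and consider two biases:

* **(A)** $f_{DC}=0$, with any $\beta_L>0$;
* **(B)** $f_{DC}=1/2$, with $0<\beta_L<1-\kappa$.

The *amplitude* at site $n$ is $\max_\tau|f_n-f_{DC}|$.

**Theorem.** *Let $d\ge1$, $\kappa<1$ and $\varepsilon>0$, and assume (A) or (B). There are a frequency $\Omega$ and a waveform*

$$
H(\theta)=h\sin\theta+g(\theta),\qquad 0<h<\varepsilon,\qquad \|g\|_{C^2}\le\varepsilon h,
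$$

*with $g$ a finite combination of $\sin3\theta,\sin5\theta,\dots$, for which the following holds. For every $N$ there is $\gamma_N>0$ such that, for $0<\gamma<\gamma_N$, Eq. (1) has a uniform $T$-periodic solution $f^0$ and $N$ further $T$-periodic solutions, no two of which are translates. Each of these solutions $f$ has the following properties.*

1. *$|f_n-f^0|+|\dot f_n-\dot f^0|\le Ce^{-c|n|}$.*
2. *At some site the amplitude exceeds $(1+a_0)/\varepsilon$, where $a_0$ is the amplitude of $f^0$. In case (B), $a_0<\varepsilon$.*
3. *The Floquet spectrum on $\ell^2\times\ell^2$ lies on the circle of radius $e^{-\gamma T/2}$.*
4. *For every $1\le\nu\le\infty$ and $0<\gamma'<\gamma/2$, sufficiently small perturbations in $\ell^\nu\times\ell^\nu$ decay as $O(e^{-\gamma'\tau})$ under the nonlinear dynamics.*

*Moreover, for each value of $\beta_L/(1+\kappa)$ there is a countable set $\Sigma$ such that one can take $g=0$ whenever none of the numbers $|\lambda_j|/(1+\kappa)$ belongs to $\Sigma$.*

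Throughout, $c$ and $C$ denote positive constants. Put $\theta=\Omega\tau$, $u_n=2\pi(f_n-f_{DC})$, and

$$
\omega^2=\frac{\Omega^2}{1+\kappa}=1+\mu,\quad \Gamma=\frac{\gamma\Omega}{1+\kappa},\quad D_j=\frac{|\lambda_j|}{1+\kappa},\quad b=\pm\frac{\beta_L}{1+\kappa},
$$

with the plus sign in case (A) and the minus sign in case (B). Then

$$
\omega^2u''+\Gamma u'+Ku+b\sin u+H=0,\qquad K=1+\sum_jD_j\Delta_j, \tag{2}
$$

where $\Delta_j$ is the second difference in direction $j$. We have $k_-\le K\le1$ with $k_-=(1-\kappa)/(1+\kappa)$. The detuning $\mu>0$ will be small. We set $\Gamma=0$ until damping is restored in section V.

Let $\mathcal H$ be the space of $C^2$ waveforms that are odd about $0$ and even about $\pi/2$. Solutions with the same symmetry are determined by their restriction to $I=[0,\pi/2]$, where $u_n(0)=u_n'(\pi/2)=0$. Let

$$
X=\{y\in H^1(I):y(0)=0\},\qquad r(y)=\frac4\pi\langle y,\sin\theta\rangle ,
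$$

where $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(I)$, summed over sites for sequences. We write $y\gg0$ if $y\ge c\sin\theta$ on $I$. The action of one SQUID is

$$
s(y)=\int_I\Big(\frac{\omega^2}{2}y'^2-\frac12y^2+b\cos y-Hy\Big)d\theta .
$$

The lattice action has gradient and Hessian

$$
E(u)=-\omega^2u''-Ku-b\sin u-H,\qquad L=-\omega^2\partial_\theta^2-K-b\cos u .
$$

The quadratic form of $L$ is $Q(y)=\omega^2\|y'\|^2-\langle(K+b\cos u)y,y\rangle$. A *solution* is a sequence, bounded in $X$, with $E(u)=0$ weakly. By the equation, estimates in $X$ for solutions and their differences imply estimates in $C^2$. We use three standard tools.

**(T1) Comparison.** Let $a=|b|+4\sum_jD_j$, let $A=-\omega^2\partial_\theta^2+a$ with the above boundary conditions, and put

$$
\mathcal Tu=u-A^{-1}E(u)=A^{-1}(au+Ku+b\sin u+H).
$$

The last bracket is strictly increasing in $u_n$ and in its neighbors. The operator $A^{-1}$ maps nonzero nonnegative functions to functions $\gg0$. Hence $\mathcal T$ preserves order.

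Call $U$ a *supersolution* if $\mathcal TU\le U$, which holds if $E(U)\ge0$. The minimum of finitely many supersolutions is a supersolution. If a solution $u$ lies below a supersolution $U$, then $U-u\ge\mathcal TU-\mathcal Tu$. So either $U=u$, or $U_n-u_n\gg0$ for all $n$.

Since $L\le A$, the map $\mathcal T$ lowers the action by at least $\frac12\langle A(\mathcal Tu-u),\mathcal Tu-u\rangle$. Thus a minimizer of the action on a $\mathcal T$-invariant set is a solution.

**(T2) Kernel.** Suppose $u-\sigma\in\ell^2(X)$, where $\sigma_n$ takes finitely many values and $s''$ is coercive at each. Then $Q$ is a compact perturbation of a coercive form on $\ell^2(X)$. If $Q\ge0$, then either $Q$ is coercive or its kernel is spanned by one $\psi$ with all $\psi_n\gg0$.

Indeed, $Q(|\psi|)\le Q(\psi)$, so the kernel contains the positive and negative parts of each of its elements. By the linear version of (T1), each part is either zero or $\gg0$ at every site. A space in which every element has one sign is at most one-dimensional.

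**(T3) Decay** [15]. Let $L_\infty$ be an invertible nearest-neighbor operator. Let a square-summable $z$ satisfy $(L_\infty+c_n)z=0$ outside a finite set, with $\|c_n\|_\infty\to0$. Then $z$ decays exponentially.

To see this, move finitely many $c_n$ to the right-hand side, so that the remaining operator is invertible and the source has finite support. Conjugation by $e^{\alpha\min(|n|,M)}$ changes that operator by $O(\alpha)$, uniformly in $M$. Fix a small $\alpha$ and let $M\to\infty$.

## III. Single rf SQUID oscillator.

The multistability of a SQUID near resonance is usually described by a one-harmonic approximation involving Bessel functions [16]. We need a version with error bounds. Van der Corput's lemma [17] gives $|\int_0^\theta e^{ir\sin t}dt|\le Cr^{-1/2}$ on $I$. Integration by parts then gives

$$
\Big|\int_Ie^{ir\sin\theta}y\,d\theta\Big|\le Cr^{-1/2}\|y\|_{H^1}. \tag{3}
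$$

Let $0\le\mu\le1$ and $|H|\le1$. For any solution of the array write $u_n=r(u_n)\sin\theta+w_n$, so that $\|w_n'\|^2\ge9\|w_n\|^2$. The matrix $K$ has nonnegative entries and unit row sums. Testing the equation with $w_n$ therefore gives

$$
9\|w_n\|^2\le\|w_n'\|^2\le\big(\sup_m\|w_m\|+C\big)\|w_n\| .
$$

Hence $\|w_n\|_X\le C_0$, with $C_0$ depending only on $b$. The projected equation bounds $w_n$ in $C^2$, so $|w_n|\le C\sin\theta$. These bounds also apply to a single SQUID, viewed as a uniform array.

By (3) and the algebra property of $H^1$, the functional $b\int_I\cos y$ and its first three derivatives are $O(r^{-1/2})$ at $y=r\sin\theta+w$, uniformly for $\|w\|_X\le C_0$. Take $H=h\sin\theta$. For large $r$, the action is uniformly convex in $w\perp\sin\theta$ on this ball. It has a unique critical point $w(r)$ there, and both $w$ and $\partial_rw$ are $O(r^{-1/2})$. Thus

$$
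V(r):=s\big(r\sin\theta+w(r)\big)=\frac\pi8\mu r^2-\frac\pi4hr+W(r),
$$

where $W$ is independent of $h$ and differs from $\frac\pi2bJ_0(r)$ by $O(1/r)$, together with its first two derivatives. The asymptotics of $J_0$ give, uniformly in $\mu$,

$$
W^{(i)}(r)=b\sqrt{\frac{\pi}{2r}}\;\frac{d^i}{dr^i}\cos\Big(r-\frac\pi4\Big)+O(r^{-1}),\qquad i=0,1,2. \tag{4}
$$

We restrict $r$ to a half-line $[r_0,\infty)$.

In case (A), take $r_0$ large with $\cos(r_0-\pi/4)=1$. By (4), $W(r_0)>0$, $W\to0$ at infinity, and $W$ has a negative minimum. At each minimizer, $W'=0$ and $W<0$ force $\cos(r-\pi/4)$ to be close to $-1$, so $W''>0$.

In case (B), $-1<b<0$, and the action is uniformly convex in $w$ for every real $r$. Take $r_0=-1$. Here $W\ge b\pi/2$, with equality only at $r=0$, and $W''(0)=|b|\pi/4>0$.

In both cases, every solution of the array with all $r(u_n)\ge r_0$ satisfies

$$
K+\frac{2b}{\pi}\int_I\cos u\,d\theta\ \ge c>0\quad\text{on }\ell^2. \tag{5}
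$$

In case (A) this follows from (3) once $r_0$ is large enough. In case (B) it follows from $|b|<k_-$.

**Lemma 1.** *For small $\mu>0$ there is $0<h_*\le C\sqrt\mu$ such that, for $H_*=h_*\sin\theta$, the single SQUID has solutions $0\ll q\ll p$ with these properties. The form $s''$ is coercive at both, and they are exactly the minimizers of $s$ on $[q,p]=\{y\in X:q\le y\le p\}$. Also $r_0<r(q)\le C$ and $r(p)\ge c\mu^{-1/2}$. In case (B), $q\to0$ as $\mu\to0$.*

*Proof.* Let $-w_0<0$ be the minimum of $W|_{\mu=0}$ on $[r_0,\infty)$. Choose $r_1$ with $|W|\le w_0/4$ for $r\ge r_1$. Let $0\le h\le h_1$, where $\pi h_1^2/(8\mu)=2w_0$. Call a global minimizer of $V$ *near* if $r\le r_1$, and *far* otherwise.

As $\mu\to0$, $V\to W|_{\mu=0}$ in $C^2[r_0,r_1]$, uniformly in $h$. So near minimizers are interior and have $V''>0$.

At a far minimizer the parabolic part of $V$ is at most $-w_0/2$. This gives $c\mu^{-1/2}\le r\le C\mu^{-1/2}$. The inequalities $V(r\pm2\pi)\ge V(r)$ and (4) give $\mu r-h=O(1/r)$. Then $V'(r)=0$ gives $\sin(r-\pi/4)=O(r^{-1/2})$, and $V(r+\pi)\ge V(r)$ gives $b\cos(r-\pi/4)<0$. Hence $V''(r)>0$ by (4).

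For $h=0$ all minimizers are near. For $h=h_1$ all are far, since $V(h_1/\mu)\le-7w_0/4$. The values of $h$ admitting a near minimizer form a closed set, as do those admitting a far one. These sets cover $[0,h_1]$, so they share a point $h_*>0$.

Let $q$ correspond to the largest near minimizer and $p$ to the smallest far one. Convexity in $w$ and $V''>0$ make $s''$ coercive at both. The bound $|w|\le C\sin\theta$ gives $p\gg q$, and also $q\gg0$ in case (A). In case (B), $q\to0$, and the implicit function theorem gives

$$
q=\frac{h_*\sin\theta}{\mu+|b|}+O(h_*^3)\quad\text{in }C^2, \tag{6}
$$

so again $q\gg0$.

Finally, a minimizer $y$ of $s$ on $[q,p]$ is a solution by (T1). It therefore equals $r\sin\theta+w(r)$ with $r(q)\le r\le r(p)$, and $s(y)=V(r)$. This forces $y=q$ or $y=p$. ∎

Fix such a $\mu$. For $H$ in a small neighborhood of $H_*$ in $\mathcal H$, the solutions $q$ and $p$ continue smoothly. They keep their coercivity, the order $0\ll q\ll p$, and the bound $r(q)>r_0$. Uniformly in such $H$,

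$$
s(y)\ge\min\big\{s(q)+c\|y-q\|_X^2,\ s(p)+c\|y-p\|_X^2\big\},\qquad y\in[q,p]. \tag{7}
$$

Near $q$ and $p$ this is Taylor's formula, and for large $\|y\|_X$ it follows from the kinetic term. If it failed in between, there would be $H_i\to H_*$ and functions $y_i$, staying away from both states, whose actions tend to the minimum. A subsequence would converge weakly to a minimizer. Convergence of the actions makes this convergence strong, which contradicts Lemma 1.

Call $H$ *balanced* if $s(p)=s(q)$. The derivative of $s(p)-s(q)$ in the direction $\delta H$ is $-\langle p-q,\delta H\rangle$. So the balanced waveforms near $H_*$ form a smooth hypersurface $\mathcal B$, transverse to $\sin\theta$.

## IV. Pinning of fronts.

In this section we consider a chain with $K=1+D\Delta$ and allow any $D>0$. Let $\sigma_n=p$ for $n\le0$ and $\sigma_n=q$ for $n>0$. For $H\in\mathcal B$, a *minimal front* is a minimizer of

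$$
S(u)=\sum_n\Big[s(u_n)-s(q)+\frac D2\|u_{n+1}-u_n\|^2\Big]
$$

among $u\in\sigma+\ell^2(X)$ with $q\le u_n\le p$. Put $m(u)=r(u_0)$ and $J=(r(q),r(p))$.

**Lemma 2.** *(a) Minimal fronts exist. If $(D_i,H_i)\to(D,H)$, any corresponding minimal fronts $u^i$ have, after translation, a subsequence with $u^i-\sigma^i\to u-\sigma$ in $\ell^2(X)$, where $u$ is minimal. No translation is needed if $m(u^i)$ converges in $J$.*

*(b) Minimal fronts are solutions with $q\ll u_n\ll p$. Distinct ones are strictly ordered, so a minimal front is determined by $m(u)$.*

*(c) Near any minimal front, the system*

$$
E(U)_n=\eta\,\delta_{n0}\sin\theta,\qquad m(U)=\xi \tag{8}
$$

*has a unique solution $(U,\eta)$ with $U-\sigma\in\ell^2(X)$, for nearby $\xi$, $D$ and $H\in\mathcal H$. It depends smoothly on these parameters and analytically on $D$. It satisfies $q\le U_n\le p$, and $U-\sigma$ decays exponentially. For balanced $H$, $\partial_\xi S(U)=\pi\eta/4$.*

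*Proof.* (a) We treat any admissible $u^i$ with $S_i(u^i)-\inf S_i\to0$, which also covers existence. First, $\limsup(\inf S_i)\le\inf S$. This is seen by taking competitors equal to $\sigma$ outside a finite set, replacing their tails by $\sigma^i$, and truncating the other sites to $[q_i,p_i]$.

Fix a small distance in $X$. Call a bond *bad* unless both its ends lie within that distance of the same state, $q_i$ or $p_i$. By (7), each bad bond costs a fixed amount of action, so their number is bounded. Along a subsequence they form finitely many groups of bounded length, which recede from one another. One group has $p_i$ on its left and $q_i$ on its right.

Center that group and take a weak limit $u$ at each site. Fatou's lemma and (7) give $u\in\sigma+\ell^2(X)$ and $S(u)\le\liminf S_i(u^i)\le\inf S$. Thus $u$ is minimal and no action is lost in the limit. Consequently there is no other group, the tails are uniformly small, and each term of the action converges. This gives strong convergence. Unbounded translations would send $m(u^i)$ to an endpoint of $J$.

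(b) The first claim is (T1). For minimal $u$ and $v$ we have
$$S(\min(u,v))+S(\max(u,v))\le S(u)+S(v).$$
So $\min(u,v)$ is minimal, hence a solution, and (T1) gives the ordering.

(c) The inequalities in (b) make small, finitely supported $C^1$ variations admissible, so $Q\ge0$. By (T2), $Q$ is coercive on $\ker m$. Hence the implicit function theorem applies to (8). Decay follows from (T3), and the formula for $\partial_\xi S$ from (8).

It remains to check the bounds. On a large finite window they follow from (b) and closeness in $C^1$. To the right of the window, $U_n$ is $C^1$-close to $q$, so $U_n\le p$. To the left, similarly, $U_n\ge q$. Thus $z=(q-U)^+$ is supported in the right tail. Testing $E(q)-E(U)$ with $z$ gives

$$
0\ge\sum_ns''(q)[z_n,z_n]-C\sup_{\rm tail}\|U_n-q\|_\infty\,\|z\|^2 ,
$$

so $z=0$. In the same way $(U-p)^+=0$. ∎

Call $(D,H)$ *sliding* if every $\xi\in J$ equals $m(u)$ for some minimal front, and *pinned* otherwise. By Lemma 2(a), sliding is a closed condition. Along sliding parameters, the front with given $m$ varies continuously.

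**Lemma 3.** *If $(D,H_0)$ is pinned, then for every $H\in\mathcal H$ near $H_0$ there is $U$ with $E(U)\ge0$ and $q\le U_n\le p$, such that $U-\sigma$ decays exponentially.*

*Proof.* The values of $m$ on minimal fronts form a closed proper subset of $J$. By translation they accumulate at both endpoints. Take the front $u$ at the left end of a gap, and the branch (8) through it. For $\xi$ slightly above $m(u)$, the sequence $U$ is admissible but not minimal, so $S(U)>S(u)$. Hence $\eta>0$ for some such $\xi$. This inequality persists for $H$ near $H_0$. ∎

The next lemma replaces the assumption of weak coupling.

**Lemma 4.** *(a) For $H=H_*$, the sliding values of $D$ have no accumulation point in $(0,\infty)$.*

*(b) For every $D>0$, the pinned waveforms are open and dense in $\mathcal B$.*

*Proof of (a).* Small $D$ are pinned. Indeed, $\inf S\le D\|p-q\|^2/2$, while by (7) a front with $m$ at the midpoint of $J$ costs at least a fixed amount. The accumulation points of sliding values form a closed subset of $(0,\infty)$. It therefore suffices to show that this subset is open.

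Let $D_*$ be the limit of distinct sliding values $D_i$, so that $D_*$ is sliding. Choose a compact interval $J_0\subset J$ whose interior contains the values of $m$ on three consecutive translates of a minimal front at $D_*$. The local branches (8) patch together to a family $U(\xi,D)$, for $\xi\in J_0$ and $D$ near $D_*$.

For fixed $\xi$, the minimal front at $D_i$ with $m=\xi$ converges to the one at $D_*$. It therefore equals $U(\xi,D_i)$ for large $i$, and $\eta(\xi,D_i)=0$. By analyticity, $\eta\equiv0$. So $S$ is constant on each arc $U(\cdot,D)$.

By the ordering, every minimal front at $D_*$ has two consecutive translates with $m$ in the interior of $J_0$. By Lemma 2(a), for $D$ near $D_*$ the arc then contains a minimal front and its translate by one site. The whole arc is therefore minimal. Its translates form a connected set, whose image under $m$ is $J$. So all $D$ near $D_*$ are sliding.

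*Proof of (b).* Openness was noted above. For density we use commutators, in the spirit of nonsingular inputs in control theory [18].

Suppose that an open subset of $\mathcal B$ is sliding. It contains a waveform $H$ that is not $C^3$ on any subinterval of $I$. Indeed, such functions are dense in $\mathcal H$, and adding a multiple of $\sin\theta$ restores the balance.

Fix a minimal front $u$ for this $H$. In (8), $\eta$ vanishes for all nearby $\xi$ and all nearby balanced waveforms. Thus $\psi=\partial_\xi U$ satisfies $L\psi=0$ and $m(\psi)=1$. By (T2) and (T3), $\psi_n\gg0$ and $\psi$ decays exponentially.

Differentiating along $\mathcal B$ gives $(L\,\delta U)_n=\delta H$ with $\delta U$ bounded. Pairing with $\psi$ shows that $\langle\sum_n\psi_n,\delta H\rangle=0$ whenever $\langle p-q,\delta H\rangle=0$. As $\mathcal H$ is dense in $L^2(I)$, there is a constant $c_0$ with

$$
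\sum_n\psi_n(\theta)=c_0\,[p(\theta)-q(\theta)]. \tag{9}
$$

Let $G$ be a smooth function of finitely many variables $u_n,v_n$, and let $G^{(n)}$ be its translate by $n$ sites. Define

$$
\Theta_G(\theta)=\sum_n\partial_\xi\,G^{(n)}(U,U')-c_0\,[G(p,p')-G(q,q')],
$$

where $p$ and $q$ stand for uniform states. Equation (9) says that $\Theta_{u_0}\equiv0$. Introduce the derivations

$$
Z=\sum_n\Big(v_n\partial_{u_n}-\omega^{-2}\big[(Ku)_n+b\sin u_n\big]\partial_{v_n}\Big),\qquad Y_\phi=\sum_n\phi(u_n)\,\partial_{v_n}.
$$

The equation of motion gives

$$
\Theta_G'=\Theta_{ZG}-\omega^{-2}H\,\Theta_{Y_1G}. \tag{10}
$$

Since $H\in C^2$, iteration of (10) shows that every $\Theta_G$ is $C^3$.

Suppose $\Theta_G\equiv0$. On an interval where $\Theta_{Y_1G}\ne0$, Eq. (10) would make $H$ a $C^3$ function. Hence $\Theta_{Y_1G}\equiv0$, and then $\Theta_{ZG}\equiv0$. So the space $\{G:\Theta_G\equiv0\}$ is invariant under the Lie algebra generated by $Z$ and $Y_1$. Direct computation gives

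$$
[Y_\phi,Z]=\sum_n\big(\phi(u_n)\partial_{u_n}-v_n\phi'(u_n)\partial_{v_n}\big),
$$
$$
[[Y_1,Z],Z]=-\omega^{-2}Y_{1+b\cos},\qquad [Y_\zeta,[Y_\phi,Z]]=-Y_{(\zeta\phi)'}.
$$

Since $b\ne0$, the algebra contains $Y_{\cos}$, then $Y_{\sin}$, and by induction $Y_\phi$ for every trigonometric polynomial $\phi$. Now $Y_\phi Zu_0=\phi(u_0)$, so

$$
\sum_n\phi'(u_n)\psi_n=c_0[\phi(p)-\phi(q)].
$$

Take $\phi(x)=e^{ilx}$ and $\theta=\pi/2$. Then $|\sum_n\psi_ne^{il(u_n-u_0)}|\le2|c_0|/l$, so the averages of these sums over $l=1,\dots,M$ tend to zero. By dominated convergence, however, they tend to the sum of $\psi_n$ over the sites with $u_n\equiv u_0\pmod{2\pi}$. That sum is at least $\psi_0>0$, a contradiction. ∎

## V. Dissipative discrete breathers.

We return to the $d$-dimensional array. By Lemma 4(b), there is $H_0\in\mathcal B$, arbitrarily close to $H_*$, which is pinned for each of $D_1,\dots,D_d$. As pinning is an open condition, $H_0$ can be taken to be a trigonometric polynomial.

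By Lemma 4(a), we may take $H_0=H_*$ unless some $D_j$ lies in a discrete set. After fixing one choice in Lemma 1 for each $(b,r_0,\mu)$, that set depends only on these three numbers. We restrict $\mu$ to rational values. The union of the discrete sets over these $\mu$, the countably many allowed $r_0$, and the two signs of $b$ is the set $\Sigma$ of the theorem.

**Construction.** Let $H=H_0+\delta\sin\theta$ with small $\delta>0$. Then $\rho=s(q)-s(p)$ is positive and small. Let $U^{(j)}$ be given by Lemma 3 for $D_j$. For a large integer $R$ put

$$
\bar U_n=\min_{j,\pm}U^{(j)}_{\pm n_j-R}.
$$

This is a supersolution by (T1). It lies in $[q,p]$, and $\|\bar U_n-q\|_\infty$ decays exponentially. We minimize

$$
S(u)=\sum_n\Big[s(u_n)-s(q)+\frac12\sum_jD_j\|u_{n+e_j}-u_n\|^2\Big]
$$

over $u\in q+\ell^2(X)$ with $q\le u\le\bar U$. Since $s'(q)=0$, this action equals $\frac12\omega^2\|(u-q)'\|^2$ plus terms dominated by the summable sequence $C\|\bar U_n-q\|^2$ and its neighboring translates. So a minimizer $u$ exists, and by (T1) it is a solution.

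Use the competitor equal to $\bar U$ on the cube $|n|_\infty\le R$ and to $q$ outside. Inside the cube, $\|\bar U_n-p\|_X\le C\sum_je^{-c(R-|n_j|)}$. Therefore

$$
S(u)\le-\rho(2R+1)^d+CR^{d-1}. \tag{11}
$$

By (7), each site contributes at least $-\rho$, and a negative contribution requires $\|u_n-p\|_X^2\le C\rho$. Hence at least $(2R+1)^d-CR^{d-1}/\rho$ sites oscillate close to $p$. We call them the *core*. By (T3), $u_n\to q$ exponentially. As $R\to\infty$, Eq. (11) gives infinitely many solutions with different actions, so they are not translates of one another.

For large $R$ we have $u\ne q$. Apply (T1) to $q\le u$ and to each of the $2d$ planar supersolutions above $u$. This gives $q\ll u_n\ll\bar U_n$ at every site. Small, finitely supported $C^1$ variations are thus admissible, and $Q\ge0$ on $\ell^2(X)$.

For almost every $\delta$, all these forms are coercive. To prove this, put $F(z,\delta)=E(q+z)$, and consider a zero of $F$ at which $Q\ge0$ has a kernel $\psi$. By (T2) and (T3),

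$$
\langle\psi,\partial_\delta F\rangle=\langle\psi,L\,\partial_\delta q-\sin\theta\rangle=-\sum_n\langle\psi_n,\sin\theta\rangle\ne0 .
$$

So the zeros of $F$ locally form a smooth curve. The points of that curve where $L$ has a kernel are critical points of $\delta$. Their values of $\delta$ form a null set by Sard's theorem. By separability, countably many such neighborhoods cover all the zeros in question.

We fix a small $\delta$ outside the resulting null set. Since $H-H_*$ is small in $C^2$ and has zero derivative at $\pi/2$, we also have

$$
H'\ge\tfrac12h_*\cos\theta\quad\text{on }I. \tag{12}
$$

**Perturbations of the opposite symmetry.** Let $\tilde X=\{y\in H^1(I):y(\pi/2)=0\}$.

**Lemma 5.** *$Q$ is coercive on $\ell^2(\tilde X)$, and $s''(q)$ is coercive on $\tilde X$.*

*Proof.* The velocity $v=u'$ satisfies $Lv=H'$, with $v_n'(0)=v_n(\pi/2)=0$ and $v_n(0)>0$. Its negative part $v^-$ vanishes at both ends of $I$. If $v^-$ has finite support, testing with it gives

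$$
Q(v^-)=Q(v^+,v^-)-\langle H',v^-\rangle\le0 .
$$

Coercivity on $\ell^2(X)$ then gives $v^-=0$. It follows that $(-\omega^2\partial_\theta^2+a)v_n\ge H'$. The maximum principle and (12) give $v_n\ge c\cos\theta$, uniformly in $n$.

Apply this argument first to the single SQUID, to get $q'\ge c\cos\theta$. Since $u_n\to q$ in $C^2$, the function $v^-$ does have finite support, and the argument applies to $u$. Also $v_n\le C\cos\theta$, because $u_n''$ is bounded.

Let $y$ be smooth, finitely supported, and zero near $\pi/2$. Write $y_n=v_n\varphi_n$. Integration by parts gives Picone's identity

$$
Q(y)=\sum_n\int_I\Big[\frac{H'}{v_n}y_n^2+\omega^2v_n^2\varphi_n'^2+\sum_jD_jv_nv_{n+e_j}(\varphi_{n+e_j}-\varphi_n)^2\Big]d\theta\ \ge c\|y\|^2 .
$$

Such $y$ are dense in $\ell^2(\tilde X)$, and $Q(y)\ge\omega^2\|y'\|^2-C\|y\|^2$. Together these bounds give coercivity. The same identity applies to $q$. ∎

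**Floquet stability.** Extend $u$ to all $\theta$ by symmetry, so that $u(\theta+\pi)=-u(\theta)$. The linearized equation is

$$
\omega^2y''+P(\theta)y=0,\qquad P=K+b\cos u .
$$

The operator $P$ is self-adjoint on $\ell^2$, $\pi$-periodic, and even about $\pi/2$. With $(\cdot,\cdot)$ the scalar product of $\ell^2$, define

$$
\mathcal E(y)=(y'(0),y(\pi))-(y(0),y'(\pi)).
$$

This is the Wronskian of the solutions $y(\theta)$ and $y(\theta+\pi)$. It is therefore invariant under the monodromy operator $\mathcal M$ over the interval $\pi$. The next lemma is a form of Krein's criterion for the central stability zone [19], which we prove directly.

**Lemma 6.** *$\mathcal E(y)\ge c\,\big(|y(0)|_{\ell^2}^2+|y'(0)|_{\ell^2}^2\big)$.*

*Proof.* Split $y=y_e+y_o$ into solutions that are even and odd about $\pi/2$. For each, integration by parts on $I$ gives $Q(y_{e,o})=-\omega^2(y_{e,o}'(0),y_{e,o}(0))$. Hence

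$$
\mathcal E(y)=2(y_e'(0),y_e(0))-2(y_o'(0),y_o(0))=\frac{2}{\omega^2}\big[Q(y_o)-Q(y_e)\big].
$$

Write $y_e=x+z$, where $x=y_e(0)$ is constant in $\theta$ and $z\in\ell^2(X)$. Integration by parts gives $Q(y_e,z)=0$, so $Q(x)=Q(y_e)+Q(z)$. Therefore

$$
\frac{\omega^2}{2}\,\mathcal E(y)=Q(y_o)+Q(z)+\int_I(Px,x)\,d\theta .
$$

The three terms are coercive by Lemma 5, by the choice of $\delta$, and by (5), respectively. Their sum controls the $H^1(I)$ norm of $y$, which controls its initial data. ∎

**Damping.** Every function with $y(\theta+\pi)=-y(\theta)$ is the sum of an odd and an even part, which restrict to $X$ and $\tilde X$. The operator $L$ preserves both classes and is coercive on each. So it is invertible from antiperiodic $H^2$ functions to antiperiodic $L^2$ functions, both for the single SQUID at $q$ and for the array at $u$.

The implicit function theorem first continues $q$ to a solution $q^\Gamma$ of (2) for small $\Gamma$. It then continues $u$ to a solution $u^\Gamma$ with $u^\Gamma-q^\Gamma$ square-summable. The linearization of the array at $q^\Gamma$ remains invertible, so (T3) gives property 1. Property 2 follows from Lemma 1 and the existence of the core, once $\mu$ is small. Any $N$ of the solutions can be continued for a common range of $\Gamma$, and they remain distinct up to translation.

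In the linearization about $u^\Gamma$, write the perturbation as $e^{-\gamma\tau/2}y$, as in Ref. [4]. Then

$$
\omega^2y''+\Big(K+b\cos u^\Gamma-\frac{\Gamma^2}{4\omega^2}\Big)y=0 .
$$

The coefficient is self-adjoint and $\pi$-periodic, so its form $\mathcal E$ is again invariant. The coefficient is also close to $P$ in norm, so $\mathcal E$ remains coercive. Thus $\mathcal M$ is an invertible isometry for an equivalent Hilbert norm. The full Floquet operator is conjugate to $e^{-\gamma T/2}\mathcal M^2$, which proves property 3.

It follows that the matrix elements of the linear propagator over a time $t$ are at most $Ce^{-\gamma t/2}$. Since the coupling is between nearest neighbors, Gronwall's inequality with exponential weights also bounds them by $Ce^{Ct-|n-n'|}$. Use the first bound for $|n-n'|\le2(C+\gamma)t$ and the second elsewhere. All row and column sums are then at most

$$
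C(1+t)^de^{-\gamma t/2}.
$$

By Schur's test, this bounds the propagator on every $\ell^\nu$. The nonlinear remainder is at most quadratic in the $\ell^\nu$ norm. Duhamel's formula and Gronwall's inequality now give property 4, and the theorem is proved. ∎

**Two necessary restrictions.** First, some smallness of the damping is needed. The difference $z$ between a DDB and its background solves the linear part of (1) with a source bounded by $\beta_L|z|$. At frequency $\varpi$ and inductive eigenvalue $k\ge1-\kappa$, the squared modulus of the symbol is

$$
(k-\varpi^2)^2+\gamma^2\varpi^2\ge\min\{k^2,\gamma^2k/2\}.
$$

By Parseval's identity, no periodic drive sustains a DDB if $\beta_L<1-\kappa$ and $\gamma^2>2\beta_L^2/(1-\kappa)$.

Second, breathers of the present type must be wide at strong coupling. Multiply the equation for $z=u^\Gamma-q^\Gamma$ by $z$ and integrate over a period. Antiperiodicity and $\omega>1$ give

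$$
\sum_j|\lambda_j|\sum_n\int(z_{n+e_j}-z_n)^2d\theta\le\beta_L\sum_n\int z_n^2\,d\theta .
$$

So the profile varies over at least about $(|\lambda_j|/\beta_L)^{1/2}$ sites in direction $j$.

## VI. Magnetic response.

Following Ref. [5], the magnetization of cell $n$ is the local flux minus the effective applied flux $(1+\kappa)f_{ext}$. In our variables it equals $(1+\kappa)[(Ku)_n+H]/2\pi$. The ratio of its $\sin\theta$ component to that of the effective applied flux is

$$
\chi_n=-1-\frac{r\big((Ku)_n\big)}{h}.
$$

The entries of $K$ are nonnegative, its diagonal exceeds $1/2$, and $u_n\ge q\gg0$. Hence $\chi_n<-1$ in every cell, and this persists for weak damping. The local induction opposes the applied field throughout the array.

The size of the response is strongly nonuniform. In the core, Lemma 1 gives $|\chi_n|\ge c/\mu$, which exceeds the background value by a factor of at least $c\mu^{-1/2}$. In case (B), Eq. (6) shows that the background value tends to $-1-(1+\kappa)/\beta_L$ as $\mu\to0$, with $\delta$, $H_0-H_*$ and $\Gamma$ chosen correspondingly small. The DDB is then an island of arbitrarily strong diamagnetic response in a medium whose response stays bounded.

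## VII. Conclusions.

The existence and stability of DDBs in rf SQUID arrays, found numerically in Ref. [5] for small $|\lambda|/\beta_L$ in one and two dimensions, hold in every dimension, for every $\beta_L>0$, and throughout the range $\kappa<1$. The stability is nonlinear and exponential, and it covers perturbations that do not decay in space. Equation (1) is derived to first order in the $\lambda_j$, but the theorem goes beyond continuation even for small $\lambda_j$, because it imposes no relation between the coupling and $\beta_L$.

The theorem selects the drive, so it does not certify the particular one-site or subharmonic orbits computed in Ref. [5]. It gives no estimate of $\gamma_N$ or of the window of drive amplitudes, and we expect both to be very small when $|\lambda|\gg\beta_L$. We do not know whether the exceptional set $\Sigma$ is empty, that is, whether a pure sinusoid always suffices.
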